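\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sh}{\mathcal{O}}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}[thm]{Claim}
\newtheorem{obs}[thm]{Observation}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\title[Nonuniqueness in acylindrically hyperbolic groups]{A short proof of nonuniqueness for percolation in acylindrically hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Choi and Seo proved that Bernoulli bond percolation on any Cayley graph of a finitely generated acylindrically hyperbolic group satisfies $p_c<p_u$ and the triangle condition. We give a short proof of both results. It bounds the critical two-point function as an operator on $\ell^2$ directly, from the Harris inequality, the finiteness of the subcritical susceptibility and one packing lemma for shadows.

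\noindent{\bf MSC classes:} 20F67, 60K35
\end{abstract}

\maketitle

\section{Introduction}

Negative curvature in a group is often visible only through an action on an auxiliary space. The acylindrically hyperbolic groups form a large class of this kind. It contains the non-elementary hyperbolic and relatively hyperbolic groups, most mapping class groups, and $\mathrm{Out}(F_n)$ for $n\ge2$; see D.~Osin's paper \cite{Osi16}. This note is about the effect of such an action on percolation in the group.

Let $\Gamma$ be the Cayley graph of a group $G$ with respect to a finite generating set. In \emph{Bernoulli bond percolation} with parameter $p$, the edges of $\Gamma$ are declared open independently with probability $p$. The components of the open subgraph $\Gamma[p]$ are called \emph{clusters}. There are two thresholds:
\begin{align*}
p_c&:=\inf\{p:\text{almost surely $\Gamma[p]$ has an infinite cluster}\},\\
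p_u&:=\inf\{p:\text{almost surely $\Gamma[p]$ has exactly one infinite cluster}\}.
\end{align*}

I.~Benjamini and O.~Schramm conjectured that $p_c<p_u$ for all non-amenable quasi-transitive graphs \cite[Conjecture 6]{BS96}, and they proved this for one-ended transitive planar graphs \cite{BS01}. I.~Pak and T.~Smirnova-Nagnibeda obtained the inequality in any finitely generated non-amenable group for a suitable choice of generators \cite{PSN00}. T.~Hutchcroft treated Gromov hyperbolic graphs \cite{Hut19} and nonunimodular graphs \cite{Hut20}. By extending the method of \cite{Hut19}, I.~Choi and D.~Seo proved the following.

\begin{theorem}[\cite{CS25}]\label{thm:main}
Let $\Gamma$ be the Cayley graph of an acylindrically hyperbolic group $G$ with respect to any finite generating set. Then $p_c<p_u$. For each $p\in(p_c,p_u)$, almost surely $\Gamma[p]$ has infinitely many infinite clusters.
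\end{theorem}

Let $\tau_p(x,y)$ be the probability that $x$ and $y$ lie in the same cluster. Choi and Seo also verified the \emph{triangle condition} of M.~Aizenman and C.~M.~Newman \cite{AN84}, which implies mean-field critical behavior.

\begin{theorem}[\cite{CS25}]\label{thm:triangle}
In the setting of Theorem \ref{thm:main},
\[
\nabla_{p_c}:=\sum_{x,y\in G}\tau_{p_c}(id,x)\,\tau_{p_c}(x,y)\,\tau_{p_c}(y,id)<\infty.
\]
\end{theorem}

More recently, a preprint of OpenAI \cite{OAI26} established both conclusions for all non-amenable quasi-transitive graphs. Our purpose is to give a proof of Theorems \ref{thm:main} and \ref{thm:triangle} that is much simpler than the ones in \cite{CS25} and \cite{OAI26}, and that uses no result of either paper. As in those papers, the two theorems are deduced from the boundedness of the matrix $T_p:=(\tau_p(x,y))_{x,y\in G}$ at $p=p_c$. We get a logarithmic estimate along the way.

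\begin{theorem}\label{thm:operator}
In the setting of Theorem \ref{thm:main}, $T_{p_c}$ is a bounded operator on $\ell^2(G)$. Moreover, there is a constant $C'$ such that
\[
\sum_{a\in A}\tau_{p_c}(id,a)\le C'(1+\log\#A)
\]
for every nonempty finite set $A\subseteq G$.
\end{theorem}

\subsection{A guide to the proof}

There are three steps.
\begin{enumerate}
\item Every finite set $A\subseteq G$ has a subset $A'$ of definite proportion whose elements sit next to pairwise disjoint shadows (Proposition \ref{prop:packing}). This is the only geometric step.
\item Let $p<p_c$, let $\chi_p$ be the expected size of a cluster, and fix $x\in G$. By the Harris inequality, the shadow next to $a\in A'$ has $\tau_p(x,\cdot)$-mass at least a constant times $\tau_p(x,a)\chi_p$. The total mass is $\chi_p$. The factor $\chi_p$ cancels, so the mass of $A'$ stays bounded up to $p_c$ (Lemma \ref{lem:mass}).
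\item Removing such subsets repeatedly exhausts any finite set at a geometric rate. This gives Theorem \ref{thm:operator}.
\end{enumerate}
Sections \ref{section:prob} and \ref{section:hyp} contain the preliminaries. Step (1) is Section \ref{section:packing}, and steps (2) and (3) are Section \ref{section:critical}. The last section needs only the statement of Proposition \ref{prop:packing} from the geometric part, so it can be read right after Section \ref{section:prob}.

\subsection{Discussion}

The proofs in \cite{Hut19} and \cite{CS25} establish two separate estimates as $p\nearrow p_c$, namely $\chi_p=O((p_c-p)^{-1})$ and $\|T_p\|=o(\chi_p)$. The first comes from a supporting hyperplane theorem and a differential inequality. The second comes from Cheeger's inequality, a hyperbolic magic lemma, and the construction of roughly branching barriers in $\Gamma$. We need neither estimate. In particular, we never have to relate paths in $\Gamma$ to the geometry of the hyperbolic space.

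The proof in \cite{OAI26} uses no hyperbolicity. It goes through fractional moments of the critical cluster, a decision-tree inequality, a near-critical bound on the triangle diagram and a deformation of the connection kernel. None of this is needed here. On the other hand, our argument does use the geometric hypothesis, and it does not reprove the general theorem of \cite{OAI26}.

Several ideas are borrowed. The operator approach and Lemma \ref{lem:open} are Hutchcroft's. So is the idea of playing the Harris inequality against $\chi_p<\infty$ to bound the two-point function at $p_c$; see \cite{Hut16} and \cite[Lemma 5.5]{Hut19}. Step (1) descends from the observation that a definite proportion of a finite set in a non-amenable hyperbolic graph lies near the boundary of its convex hull. This is due to Benjamini and builds on his work with R.~Eldan; see \cite[Section 1.1]{Hut19}. The closest precedent for step (1) is \cite[Section 5]{CS25}, and the count of nearest descendants in Lemma \ref{lem:count} is a simplified form of the count made there. Lemma \ref{lem:children}(3) is the usual extension lemma (cf.\ \cite{Yan19}), and we use it in the manner of D.~Sullivan's shadow lemma \cite{Sul79}. The main new point is that steps (2) and (3) turn disjoint shadows directly into an operator bound at $p_c$.

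\section{Preliminaries I: Percolation}\label{section:prob}

\subsection{Standard facts}

Let $\Gamma$ be the Cayley graph of an infinite group $G$ with respect to a finite generating set. Since $\Gamma$ has bounded degree, $p_c>0$. The function $\tau_p$ is symmetric, invariant under left multiplication, and positive when $p>0$. The \emph{susceptibility}
\[
\chi_p:=\sum_{y\in G}\tau_p(x,y)
\]
does not depend on $x$. The map $p\mapsto\tau_p(x,y)$ is nondecreasing and left-continuous. Indeed, it is the supremum over $n$ of the probability that $x$ and $y$ are joined by an open path of length at most $n$, which is a nondecreasing polynomial on $[0,1]$.

The proof of Theorem \ref{thm:operator} uses two classical results.

\begin{fact}[Harris inequality \cite{Har60}]\label{fact:harris}
Increasing events are positively correlated. In particular, $\tau_p(x,z)\ge\tau_p(x,y)\tau_p(y,z)$ for all $x,y,z\in G$.
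\end{fact}

\begin{fact}[Sharpness \cite{AB87, AV08, DCT16}]\label{fact:sharp}
If $p<p_c$, then $\chi_p<\infty$.
\end{fact}

The next lemma reduces Theorems \ref{thm:main} and \ref{thm:triangle} to Theorem \ref{thm:operator}. Its short proof is recalled in Appendix \ref{appendix}.

\begin{lem}[{\cite[Section 2]{Hut19}}]\label{lem:open}
Suppose that $T_{p_c}$ is bounded on $\ell^2(G)$. Then $\nabla_{p_c}<\infty$, the operator $T_q$ is bounded for some $q>p_c$, and $p_c<p_u$. For each $p\in(p_c,p_u)$ there are almost surely infinitely many infinite clusters.
\end{lem}

\subsection{Intuition from the free group}

In a free group, let the \emph{cone} of $y$ be the set of reduced words that begin with $y$. Given a finite set $A$, choose two children (one-letter extensions) of each $a\in A$. Whenever the cone of a chosen child meets $A$, assign to that child a shortest element of $A$ in its cone. No element is assigned twice, so at most $\#A$ of the $2\#A$ cones meet $A$. Hence at least half of the elements of $A$ have a child whose cone misses $A$, and such cones are pairwise disjoint. Each cone is also large: any word can be appended to $y$ without cancellation after inserting one suitable letter.

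In general, shadows replace cones. The one extra difficulty is that many elements of $A$ may lie in a bounded region of the hyperbolic space. Acylindricity lets us spread them apart first.

\section{Preliminaries II: Hyperbolic geometry}\label{section:hyp}

\subsection{Acylindrical actions}

An isometric action of $G$ on a metric space $(X,d_X)$ is \emph{acylindrical} if for each $E>0$ there are $L,N\ge1$ such that
\begin{equation}\label{eqn:acyl}
\#\{g\in G: d_X(x,gx)\le E\text{ and }d_X(y,gy)\le E\}\le N
\end{equation}
whenever $d_X(x,y)\ge L$. The group $G$ is \emph{acylindrically hyperbolic} if it has a non-elementary acylindrical action on a geodesic Gromov hyperbolic space $X$. This is equivalent to the definition by WPD elements used in \cite{CS25}; see \cite[Theorem 1.2]{Osi16}. Every such action has infinitely many loxodromic elements whose pairs of limit points in $\partial X$ are pairwise disjoint \cite[Theorem 1.1]{Osi16}.

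From now on we fix such an action, three such loxodromic elements $f_1,f_2,f_3$, and a point $x_0\in X$. For $g,h\in G$ put
\[
d(g,h):=d_X(gx_0,hx_0),\quad |g|:=d(id,g),\quad (g|h):=\tfrac12\big(|g|+|h|-d(g,h)\big).
\]
Thus $d$ is a left-invariant pseudometric on $G$. All distances below refer to $d$; the word metric is never used.

Hyperbolicity gives $\delta>0$ such that $(x|z)\ge\min\{(x|y),(y|z)\}-\delta$ for all $x,y,z\in G$. We have $|f_i^n|\to\infty$ as $n\to\infty$. Since $f_1,f_2,f_3$ share no limit points, there is $K\ge\delta$ such that
\begin{equation}\label{eqn:indep}
(f_i^n|f_j^n)\le K-\delta\qquad(i\ne j,\ n\in\Z).
\end{equation}
These two inequalities immediately give the following.

\begin{obs}\label{obs:three}
For each $x\in G$ and $n\in\Z$, at most one $i\in\{1,2,3\}$ satisfies $(x|f_i^n)>K$.
\end{obs}

To keep a single constant, we use hyperbolicity in the form
\begin{equation}\label{eqn:hyp}
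(x|z)\ge\min\{(x|y),(y|z)\}-K.
\end{equation}

\subsection{Shadows}

\begin{dfn}
For $a\in G$ and $r\ge0$, the \emph{$r$-shadow} of $a$ is
\[
\Sh_r(a):=\{x\in G:(a|x)\ge|a|-r\}.
\]
\end{dfn}

Shadows increase with $r$, and $a\in\Sh_r(a)$. Expanding the definitions gives
\begin{equation}\label{eqn:shadow}
az\in\Sh_r(a)\iff(a^{-1}|z)\le r\iff|az|\ge|a|+|z|-2r.
\end{equation}

\begin{lem}\label{lem:shadow}
Let $a,b\in G$ and $r,R\ge0$.
\begin{enumerate}
\item $\Sh_r(a)\subseteq\Sh_{r+d(a,b)}(b)$.
\item If $\Sh_r(a)$ meets $\Sh_r(b)$, then $d(a,b)\le\big||a|-|b|\big|+2r+2K$.
\item If $\Sh_r(a)$ meets $\Sh_R(b)$ and $|b|\ge|a|+R+K$, then $\Sh_R(b)\subseteq\Sh_{r+K}(a)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The quantity $|a|-(a|x)=\frac12(|a|+d(a,x)-|x|)$ is $1$-Lipschitz in $a$.

(2) Applying \eqref{eqn:hyp} through a common point gives $(a|b)\ge\min\{|a|,|b|\}-r-K$. Now use $d(a,b)=|a|+|b|-2(a|b)$.

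(3) Let $w$ be a common point and let $x\in\Sh_R(b)$. By \eqref{eqn:hyp} we have $(w|x)\ge|b|-R-K\ge|a|$. Since $(a|w)\ge|a|-r$, a second use of \eqref{eqn:hyp} gives $(a|x)\ge|a|-r-K$.
\end{proof}

Fix $m$ such that every element $s$ of $\Sigma:=\{f_1^m,f_2^m,f_3^m\}$ has $|s|>6K$. These three elements are distinct by \eqref{eqn:indep}. A \emph{child} of $a\in G$ is an element of $a\Sigma\cap\Sh_K(a)$.

\begin{lem}\label{lem:children}
The following hold.
\begin{enumerate}
\item Every $a\in G$ has at least two children.
\item Distinct children of $a$ have disjoint $3K$-shadows.
\item For all $y,z\in G$, the set $y\Sigma z$ meets $\Sh_{2K}(y)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Apply Observation \ref{obs:three} to $x=a^{-1}$ and use \eqref{eqn:shadow}.

(2) Suppose that the $3K$-shadows of two children $as\ne as'$ meet. By \eqref{eqn:indep}, Lemma \ref{lem:shadow}(2) and \eqref{eqn:shadow}, in this order,
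\[
|s|+|s'|-2K\le d(as,as')\le\big||as|-|as'|\big|+8K\le\big||s|-|s'|\big|+10K.
\]
Hence $\min\{|s|,|s'|\}\le6K$, contrary to the choice of $m$.

(3) By Observation \ref{obs:three} with $n=m$ and $n=-m$, some $s\in\Sigma$ satisfies both $(y^{-1}|s)\le K$ and $(s^{-1}|z)\le K$. The first inequality and \eqref{eqn:hyp} give $\min\{(y^{-1}|sz),(sz|s)\}\le2K$. The second and \eqref{eqn:shadow} give $(sz|s)\ge|s|-K>2K$. Therefore $(y^{-1}|sz)\le2K$, that is, $ysz\in\Sh_{2K}(y)$.
\end{proof}

\section{Packing lemma}\label{section:packing}

This section proves the only property of $G$ that we need.

\begin{prop}\label{prop:packing}
There are a nonempty finite set $F\subseteq G$ and a constant $0<c<1$ with the following property. Every finite set $A\subseteq G$ has a subset $A'$ such that:
\begin{enumerate}
\item $\#A'\ge c\,\#A$;
\item there are pairwise disjoint sets $V_a\subseteq G$, indexed by $a\in A'$, such that $V_a$ meets $aFz$ for every $z\in G$.
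\end{enumerate}
\end{prop}

Put
\[
\ell:=\max_{s\in\Sigma}|s|,\qquad R:=\ell+3K,\qquad D:=4R.
\]
Call a subset of $G$ \emph{separated} if $d(a,b)>D$ for any two distinct elements $a,b$ of it. For separated sets we can argue as in the free group.

\begin{lem}\label{lem:count}
Every finite separated set $B\subseteq G$ has a subset $B'$ with $\#B'\ge\#B/2$ for which one can choose a child $y_a$ of each $a\in B'$ so that the shadows $\Sh_{2K}(y_a)$ are pairwise disjoint.
\end{lem}

\begin{proof}
Consider the pairs $(a,y)$ in which $a\in B$ and $y$ is a child of $a$. For each of them, Lemma \ref{lem:shadow}(1) gives
\begin{equation}\label{eqn:parent}
\Sh_{3K}(y)\subseteq\Sh_R(a).
\end{equation}
Say that $b\in B\setminus\{a\}$ \emph{blocks} $(a,y)$ if $|b|\ge|a|$ and $\Sh_R(b)$ meets $\Sh_{2K}(y)$. In that case $\Sh_R(b)$ meets $\Sh_R(a)$, so Lemma \ref{lem:shadow}(2) gives
\[
|b|>|a|+D-2R-2K=|a|+\ell+R+K\ge|y|+R+K.
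\]
By Lemma \ref{lem:shadow}(3), we conclude that
\begin{equation}\label{eqn:block}
\text{if $b$ blocks $(a,y)$, then $|b|>|a|$ and $\Sh_R(b)\subseteq\Sh_{3K}(y)$.}
\end{equation}
To each blocked pair, assign an element $b$ that blocks it and has $|b|$ minimal.

\begin{claim}
No element of $B$ is assigned to two different pairs.
\end{claim}

Suppose that $b$ is assigned to $(a,y)$ and to $(a',y')$, where $|a|\le|a'|$. By \eqref{eqn:block} and \eqref{eqn:parent} for the second pair, $|a'|<|b|$ and $\Sh_R(b)\subseteq\Sh_R(a')$. In particular, $\Sh_R(a')$ meets $\Sh_{2K}(y)$. If $a'\ne a$, then $a'$ blocks $(a,y)$, against the minimality of $|b|$. So $a'=a$. Since $b\in\Sh_{3K}(y)\cap\Sh_{3K}(y')$ by \eqref{eqn:block}, Lemma \ref{lem:children}(2) gives $y=y'$. This proves the claim.

Thus at most $\#B$ pairs are blocked. Each element has at least two children, so at least half of the elements $a\in B$ belong to an unblocked pair $(a,y_a)$. Let $B'$ be the set of these elements. If $a,b\in B'$ are distinct and $|a|\le|b|$, then $\Sh_{2K}(y_a)$ is disjoint from $\Sh_R(b)$, which contains $\Sh_{2K}(y_b)$ by \eqref{eqn:parent}.
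\end{proof}

Acylindricity reduces the general case to the separated one.

\begin{lem}\label{lem:spread}
There are a three-element set $\Theta\subseteq G$ and $N\ge1$ such that, for every finite $A\subseteq G$, there are $t\in\Theta$ and a separated set $B\subseteq At$ with $\#B\ge\frac{2}{3N}\#A$.
\end{lem}

\begin{proof}
Take $L$ and $N$ from \eqref{eqn:acyl} for $E=4D$. Let $\Theta:=\{f_1^n,f_2^n,f_3^n\}$, where $n$ is so large that $|t|\ge L$ for all $t\in\Theta$. By Observation \ref{obs:three} and \eqref{eqn:shadow}, each $a\in A$ satisfies $at\in\Sh_K(a)$ for at least two elements $t\in\Theta$. So we can fix $t\in\Theta$ such that
\[
A_0:=\{a\in A:at\in\Sh_K(a)\}
\]
has at least $\frac23\#A$ elements.

Suppose that $a,b\in A_0$ and $d(at,bt)\le D$. Then $\big||a|-|b|\big|\le D+2K$ by \eqref{eqn:shadow}. Also $(b|at)\ge(b|bt)-D\ge|b|-K-D$, so $at$ lies in both $\Sh_{K+D}(a)$ and $\Sh_{K+D}(b)$. Lemma \ref{lem:shadow}(2) gives $d(a,b)\le3D+6K\le4D$. Hence $a^{-1}b$ moves each of the points $x_0$ and $tx_0$ by at most $4D$. By \eqref{eqn:acyl}, there are at most $N$ such $b$ for a given $a$.

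In other words, each element of $A_0t$ is within distance $D$ of at most $N$ elements of $A_0t$, itself included. A maximal separated subset $B$ of $A_0t$ therefore has at least $\#A_0/N$ elements.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:packing}]
Let $F:=\Theta\Sigma\Sigma$ and $c:=1/(3N)$. Given $A$, take $t$ and $B\subseteq At$ from Lemma \ref{lem:spread}, and then take $B'\subseteq B$ and the children $(y_b)_{b\in B'}$ from Lemma \ref{lem:count}. Put $A':=B't^{-1}$ and $V_a:=\Sh_{2K}(y_{at})$. Then $\#A'\ge c\,\#A$ and the sets $V_a$ are pairwise disjoint. By Lemma \ref{lem:children}(3), $V_a$ meets $y_{at}\Sigma z\subseteq at\Sigma\Sigma z\subseteq aFz$ for every $z\in G$.
\end{proof}

\section{The two-point function at criticality}\label{section:critical}

Let $F$ and $c$ be as in Proposition \ref{prop:packing}, and put
\[
\kappa_p:=\min_{u\in F}\tau_p(id,u),\qquad C:=\#F/\kappa_{p_c},\qquad M:=4C/c.
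\]

\begin{lem}\label{lem:mass}
Every finite set $A\subseteq G$ has a subset $A'$ with $\#A'\ge c\,\#A$ such that
\[
\sum_{a\in A'}\tau_{p_c}(x,a)\le C\qquad\text{for every }x\in G.
\]
\end{lem}

\begin{proof}
Take $A'$ and the sets $V_a$ from Proposition \ref{prop:packing}. For $a\in A'$ and $z\in G$, choose $u(a,z)\in F$ such that $v(a,z):=a\,u(a,z)\,z$ lies in $V_a$. The element $v(a,z)$ determines $a$, since the sets $V_a$ are disjoint. Together with $u(a,z)$ it also determines $z$. So the map $v:A'\times G\to G$ is at most $\#F$-to-one.

Let $0<p<p_c$. By Fact \ref{fact:harris} and left-invariance,
\[
\tau_p(x,a)\cdot\kappa_p\cdot\tau_p(id,z)\le\tau_p\big(x,v(a,z)\big).
\]
Summing over $a\in A'$ and $z\in G$, we get
\[
\kappa_p\,\chi_p\sum_{a\in A'}\tau_p(x,a)\le\#F\cdot\chi_p.
\]
By Fact \ref{fact:sharp} we may divide by $\chi_p$. Now let $p\nearrow p_c$ and use left-continuity.
\end{proof}

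For finite sets $A,B\subseteq G$, write $\tau(A,B):=\sum_{a\in A,\,b\in B}\tau_{p_c}(a,b)$.

\begin{lem}\label{lem:sets}
For all finite $A,B\subseteq G$ we have $\tau(A,B)\le M(\#A)^{1/4}(\#B)^{3/4}$.
\end{lem}

\begin{proof}
We induct on $\#A+\#B$. There is nothing to prove if either set is empty. Otherwise put $Q:=(\#A)^{1/4}(\#B)^{3/4}$, and delete from the larger of the two sets (either one in case of a tie) the nonempty subset given by Lemma \ref{lem:mass}. This lowers $\tau(A,B)$ by at most $C\min\{\#A,\#B\}\le CQ$. It multiplies $Q$ by a factor of at most $(1-c)^{1/4}\le1-c/4$. By the induction hypothesis,
\[
\tau(A,B)\le CQ+M(1-c/4)Q=MQ.\qedhere
\]
\end{proof}

It remains to pass from sets to functions. This is a standard interpolation argument (cf.\ \cite{SW59}), which we carry out directly.

\begin{proof}[Proof of Theorem \ref{thm:operator}]
Let $\varphi:G\to[0,\infty)$ have finite support. For $t>0$ put $A_t:=\{\varphi>t\}$ and $n(t):=\#A_t$, so that $\varphi=\int_0^\infty1_{A_t}\,dt$ and $\|\varphi\|_2^2=\int_0^\infty2t\,n(t)\,dt$. By symmetry, Lemma \ref{lem:sets} and the weighted AM--GM inequality,
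\begin{align*}
\langle T_{p_c}\varphi,\varphi\rangle
&=2\iint_{0<s<t}\tau(A_s,A_t)\,ds\,dt
\le2M\iint_{0<s<t}n(s)^{1/4}n(t)^{3/4}\,ds\,dt\\
&\le2M\iint_{0<s<t}\Big[\frac14\Big(\frac st\Big)^{3/2}n(s)+\frac34\Big(\frac ts\Big)^{1/2}n(t)\Big]\,ds\,dt
=2M\|\varphi\|_2^2.
\end{align*}
The last equality uses $\int_s^\infty(s/t)^{3/2}\,dt=2s$ and $\int_0^t(t/s)^{1/2}\,ds=2t$. Since $T_{p_c}$ is symmetric with nonnegative entries, all its finite principal submatrices have norm at most $2M$. Hence $\|T_{p_c}\|\le2M$.

For the second assertion, start from $A$ and repeatedly delete the subset given by Lemma \ref{lem:mass}. At most $e^{-ck}\#A$ elements remain after $k$ deletions, so $A$ is exhausted after at most $1+c^{-1}\log\#A$ of them. Each deleted subset contributes at most $C$ to $\sum_{a\in A}\tau_{p_c}(id,a)$. Thus we can take $C'=C/c$.
\end{proof}

Theorems \ref{thm:main} and \ref{thm:triangle} now follow from Lemma \ref{lem:open}.

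\appendix
\section{Proof of Lemma \ref{lem:open}}\label{appendix}

We follow \cite[Lemma 2.4 and Corollary 2.6]{Hut19}. Write $T:=T_{p_c}$. First, $\nabla_{p_c}=T^3(id,id)\le\|T\|^3<\infty$. Also $p_c<1$, since $G$ is infinite and every entry of $T_1$ equals $1$.

Let $W$ be the adjacency matrix of $\Gamma$. Its norm is at most the degree of $\Gamma$. Choose $0<\epsilon<1$ with $\epsilon\|W\|\|T\|<1$, and put $q:=p_c+\epsilon(1-p_c)>p_c$. Then $\Gamma[q]$ has the law of $\omega\cup\eta$, where $\omega$ and $\eta$ are independent percolations with parameters $p_c$ and $\epsilon$.

Suppose that $x$ and $y$ are joined in $\omega\cup\eta$. Take a self-avoiding open path between them, and let $(u_1,v_1),\dots,(u_k,v_k)$ be its edges outside $\omega$, in order. These are $k\ge0$ distinct edges of $\eta$. The rest of the path consists of edge-disjoint paths in $\omega$, possibly of length zero, from $x$ to $u_1$, from $v_1$ to $u_2$, and so on, ending with one from $v_k$ to $y$. The BK inequality \cite{vdBK85} says that the probability of finitely many connections occurring along edge-disjoint paths is at most the product of their probabilities. Hence, for a given sequence of distinct edges, the event just described has probability at most
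\[
\epsilon^k\,T(x,u_1)\,T(v_1,u_2)\cdots T(v_k,y).
\]
Summing over all sequences gives the entrywise bound
\[
T_q\le\sum_{k\ge0}\epsilon^k\,T(WT)^k.
\]
The series converges in operator norm, so $T_q$ is bounded.

Now suppose that for some $p\le q$ there is almost surely a unique infinite cluster. Then the probability $\theta$ that the cluster of $id$ is infinite is positive. Fact \ref{fact:harris} gives $\tau_q(id,x)\ge\tau_p(id,x)\ge\theta^2$ for every $x\in G$. This is impossible, because $\tau_q(id,\cdot)\in\ell^2(G)$. Therefore $p_u\ge q>p_c$.

Finally, for each $p$ the number of infinite clusters is almost surely equal to a constant in $\{0,1,\infty\}$ \cite{NS81}. The first two values are excluded when $p_c<p<p_u$. \qed

\end{document}
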